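\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pinf}{\partial_\infty}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Parabolic entire graphs below the Cheeger constant]{Parabolic Entire Graphs of Constant Mean Curvature below the Cheeger Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

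\begin{abstract}
Let $M$ be a complete orientable surface of finite topology with Cheeger constant $h(M)$. Whenever $2|H|<h(M)$, there are entire $H$-graphs in $M\times\R$ that are parabolic and dense at infinity. No curvature assumption is needed, and the statement is false for $2|H|=h(M)$ and for infinite topology. In $\h\times\R$, with $0\le H<1/2$, such graphs are generic: every entire $H$-graph is a limit of them.
\end{abstract}

\maketitle

\section{Introduction}

The first parabolic entire minimal graphs in $\h\times\R$ were found by P. Collin and H. Rosenberg \cite{CR}, as limits of ideal Scherk graphs. J. A. G\'alvez and Rosenberg \cite{GR} replaced $\h$ by a Hadamard surface with curvature bounded above by a negative constant. L. Mazet, M. Rodr\'iguez and Rosenberg \cite{MRR} treated surfaces of curvature $-1$, finite topology and infinite area.

For non-zero mean curvature, A. Folha and Rosenberg \cite{FR} used the Jenkins--Serrin theorem of Folha and S. Melo \cite{FM} to obtain, for each $0<H<1/2$, a parabolic entire $H$-graph in $\h\times\R$ which is \emph{dense at infinity}: it accumulates at every point of $\pinf\h\times\R$. For $H=1/2$, parabolic entire graphs arise from holomorphic quadratic differentials on $\mathbb C$; see \cite{FeMi,HRS}.

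Over a general complete non-compact surface $M$ there is an obvious obstruction. Let
\[
h(M)=\inf\{|\partial U|/|U| : U\Subset M\}
\]
be the Cheeger constant, where $|\cdot|$ denotes length or area. By the divergence theorem, $M\times\R$ contains no entire $H$-graph if $2|H|>h(M)$. Note that $h(\h)=1$.

We prove that, apart from the case of equality, this is the only obstruction. \emph{If $M$ is orientable, has finite topology and $2|H|<h(M)$, then $M\times\R$ contains a parabolic entire $H$-graph which is dense at infinity in every end of infinite area} (Theorem \ref{main1}). This contains the existence theorems of \cite{CR,GR,MRR,FR}. We also allow $H$ to be a function, and the ambient space to be a Killing submersion such as $\widetilde{\mathrm{PSL}}_2(\R)$.

We then show that these surfaces are typical. \emph{If $M$ is a Hadamard surface of curvature at most $-a^2$ and $2|H|<a$, the graphs that are parabolic and dense at infinity form a dense $G_\delta$ in the space of all entire $H$-graphs} (Theorem \ref{main2}). This applies to $\h\times\R$ in the whole range $0\le H<1/2$.

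The first theorem is sharp. When $2H=h(M)$, density at infinity is already impossible over $\h$, and over some Hadamard surfaces no entire $H$-graph is parabolic. Finite topology cannot be omitted either.

From \cite{CR} we keep the idea of forcing the graph, infinitely often, to resemble a Scherk graph. Without curvature bounds, however, we have no Jenkins--Serrin theorem or perturbation estimate to rely on. Instead we trap the conjugate function of the graph between more and more Busemann functions of a Finsler metric. The conjugate function describes the dual spacelike graph of H. Lee \cite{L}, and our calibrated curves are the light rays of Bartnik and Simon \cite{BS}, or the divergence lines of Mazet (see \cite{MRR}). The proof of density is modelled on Carath\'eodory's approximation of bounded holomorphic functions by finite Blaschke products, and counts nodal sectors as Finn and Osserman do \cite{FO}.

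\section{Preliminaries}

Throughout, $M$ is a complete, connected, oriented, non-compact Riemannian surface, $J$ is the rotation by $\pi/2$, $H$ is a smooth function and $Z$ is a smooth bounded vector field on $M$. We give $M\times\R$ the metric $ds_M^2+(dt+\langle Z,\cdot\rangle)^2$, which is the product metric when $Z=0$. The graph of $u$ has mean curvature $H$ when
\begin{equation}\label{eq}
\Div X_u=2H,\qquad X_u=\frac{\nabla u+Z}{W_u},\qquad W_u=\sqrt{1+|\nabla u+Z|^2},
\end{equation}
and we then call $u$ a \emph{solution}. The Dirichlet integral on the graph is
\[
\mathcal E_u(\varphi)=\int\big(|\nabla\varphi|^2-\langle X_u,\nabla\varphi\rangle^2\big)W_u .
\]
For a compact set $Q$ with interior, $\capa_u(Q)$ is the infimum of $\mathcal E_u(\varphi)$ over compactly supported $\varphi$ equal to $1$ on $Q$. The graph is parabolic if and only if $\capa_u(Q)=0$.

\begin{definition}
Let $u_n$ be solutions on open sets exhausting an open set $\Omega\subset M$. An open set $A\subset\Omega$, whose boundary $\partial A$ in $\Omega$ is smooth and properly embedded, is a \emph{divergence set} if the flux of $X_{u_n}$ into $A$ across each compact arc of $\partial A$ tends to the length of the arc.
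\end{definition}

\begin{lemma}\label{compact}
Let $u_n$ be as above, $x_n\to x\in\Omega$ and $u_n(x_n)=0$. A subsequence satisfies one of the following.
\begin{enumerate}[(a)]
\item $u_n$ converges smoothly on a domain $D\ni x$ to a solution $u$, and $|u|\to\infty$ at each $y\in\Omega\cap\partial D$. If $u\to+\infty$ (resp. $-\infty$) along a sequence tending to $y$, then $y\in\partial A$ for a divergence set $A$ disjoint from $D$ (resp. containing $D$).
\item $x\in\partial A$ for a divergence set $A$, and $X_{u_n}(x_n)$ tends to the inner unit normal of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of $\Omega\times\R$ minimizing if it locally minimizes its perimeter plus the integral of $2H$ over it. We use the standard regularity theory in dimension three \cite{G1,Ma,Mo}: minimizing sets have smooth boundary, and every sequence of them subconverges to a minimizing set, the boundaries converging smoothly with multiplicity one. The subgraph of a solution is minimizing, since the vertically invariant extension of its unit normal is a calibration. So the subgraphs of $u_n$ subconverge to the minimizing subgraph of some $v:\Omega\to[-\infty,\infty]$.

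On its boundary $S$, the normal component $\nu\ge0$ of the Killing field $\partial_t$ solves a linear equation $\Delta\nu+q\nu=0$. Hence each component of $S$ is a vertical cylinder or the graph of a solution over a domain $D$. In the second case $u_n\to v$ smoothly on $D$, and $|v|\to\infty$ at $\Omega\cap\partial D$ because the component is closed.

Let $A^+=\{v=+\infty\}$ and $A^-=\{v>-\infty\}$. The downward translates of the subgraph converge to $A^+\times\R$ and the upward ones to $A^-\times\R$. These sets are therefore minimizing, so $A^\pm$ are, up to null sets, open with smooth boundary, and the translates of $S$ converge to $\partial A^\pm\times\R$. If $T_n\to\infty$ slowly enough, so do the graphs of $u_n\mp T_n$. Thus each compact arc of $\partial A^\pm$ is a $C^1$ limit of arcs along which $X_{u_n}$ tends to the inner normal. The divergence theorem between the two arcs shows that $A^\pm$ are divergence sets. We obtain (a) if the component of $S$ through $(x,0)$ is a graph, and (b), with $A=A^+$, if it is a cylinder.
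\end{proof}

From now on, except in Section \ref{examples}, we assume
\begin{equation}\label{sub}
2\sup|H|<h(M).
\end{equation}

\begin{lemma}\label{field}
There is a smooth vector field $Y$ on $M$ with $\Div Y=2H$ and $|Y|\le\theta$, for some $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
This duality argument goes back to Sullivan \cite{Su}. Put $\theta_0=2\sup|H|/h(M)$. By the coarea formula, $|\int2H\varphi|\le\theta_0\int|\nabla\varphi|$ for $\varphi\in C_c^\infty(M)$. The Hahn--Banach theorem gives a measurable $Y_0$ with $|Y_0|\le\theta_0$ and $\Div Y_0=2H$. Take a locally finite partition of unity $\chi_i$ supported in discs. On the $i$-th disc write $Y_0=Y_i+J\nabla p_i$, with $Y_i$ smooth and $p_i$ Lipschitz, and let $q_i$ be a mollification of $p_i$. The field
\[
Y=Y_0+\sum J\nabla\big(\chi_i(q_i-p_i)\big)=\sum\chi_i(Y_i+J\nabla q_i)+\sum(q_i-p_i)J\nabla\chi_i
\]
is smooth, because the $p_i-p_j$ are smooth and $\sum\nabla\chi_i=0$. For fine enough mollifications $|Y|\le(1+\theta_0)/2$.
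\end{proof}

Set $\alpha=\langle JY,\cdot\rangle$ and $F(v)=|v|-\alpha(v)$. This is a non-reversible Finsler metric, bi-Lipschitz to the Riemannian one. We write $L_F$ for $F$-length. Since $d\alpha$ is $2H$ times the area form, the geodesics of $F$ are the curves of curvature $2H$ with respect to their left normal.

\begin{definition}
For a solution $u$, the form $\omega_u=\langle JX_u,\cdot\rangle-\alpha$ is closed, and a primitive of it is called a \emph{conjugate function}. A locally Lipschitz function $\psi$ with $d\psi\le F$ almost everywhere \emph{calibrates} an oriented curve if its increment along each subarc is the $F$-length of that subarc.
\end{definition}

Calibrated curves minimize $L_F$ locally, so they are smooth geodesics of $F$. Two curves calibrated by $\psi$ with a common interior point agree near it, because their halves can be concatenated. A conjugate function satisfies $d\psi<F$ on non-zero vectors, so it calibrates no curve. On the other hand, if we orient the boundary of a divergence set $A$ with $A$ on the right, then
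\begin{equation}\label{flux}
\int_c\omega_{u_n}\longrightarrow L_F(c)\qquad\text{for every compact arc }c\subset\partial A .
\end{equation}
So any limit of conjugate functions of $u_n$ calibrates $\partial A$.

\begin{lemma}\label{neumann}
Let $\Omega\Subset M$ be a smooth domain and let $\phi$ be smooth with $d\phi<F$ on $\overline\Omega$. There is a solution $u$ on $\Omega$ such that $\omega_u-d\phi$, extended by zero, is closed on $M$ in the sense of distributions.
\end{lemma}

\begin{proof}
The field $V=Y-J\nabla\phi$ has $\Div V=2H$ and $\max_{\overline\Omega}|V|<1$. So the convex functional $\int_\Omega (W_u-\langle V,\nabla u\rangle)$ is coercive on $BV(\Omega)$ modulo constants, and has a minimizer $u$. Under compactly supported variations $u$ minimizes $\int (W_u+2Hu)$. Its subgraph is then minimizing by Miranda's argument of integrating a competitor along the fibres \cite[Chapter 14]{G1}, which uses only that the area integrand is convex and independent of $t$. In the notation of the proof of Lemma \ref{compact} we have $A^+=\emptyset$ and $A^-=\Omega$. So there is no vertical component, and the domain of a graphical component has no boundary in $\Omega$. Thus $u$ is a smooth solution. The first variation gives $\int_\Omega\langle X_u-V,\nabla\varphi\rangle=0$ for all $\varphi\in C^\infty(M)$, which is the assertion.
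\end{proof}

Any function with $d\phi\le F$ is a uniform limit on $\overline\Omega$ of functions as in Lemma \ref{neumann}: multiply by a constant less than $1$ and mollify.

The paper continues as follows. Section \ref{examples}, which is not used later, shows that our hypotheses are needed. Section \ref{barriers} studies Busemann functions of $F$, which serve as barriers for conjugate functions. In Section \ref{extension} we extend a finite system of barriers so that it bounds the gradient on a given compact set, and in Section \ref{conformal} so that it makes the capacity small. The two theorems are proved in Section \ref{main}.

\section{Three Examples}\label{examples}

In this section $Z=0$. We begin with the critical value of $H$ in $\h\times\R$.

\begin{proposition}
An entire solution on $\h$ with $H=1/2$ tends to $+\infty$ at all but finitely many points of $\pinf\h$. In particular, its graph is not dense at infinity.
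\end{proposition}

\begin{proof}
Let $X_r,X_\vartheta$ be the components of $X_u$ in the orthonormal frame of polar coordinates. By \eqref{eq}, the positive measure $\mu_r=(1-X_r)\sinh r\,d\vartheta$ has mass $2\pi(1-e^{-r})$, and for smooth $\chi(\vartheta)$,
\[
\frac{d}{dr}\int\chi\,d\mu_r=\int(e^{-r}\chi-\chi'X_\vartheta)\,d\vartheta .
\]
Since $X_\vartheta^2\le2(1-X_r)$, this is $O(e^{-r/2})$. So $\mu_r$ converges weakly to a finite measure $\mu$.

There is $\eps>0$ such that $\partial_ru(x)\ge1$ whenever $r(x)\ge2$ and $\int_{B_1(x)}(1-X_r)<2\eps$. Otherwise, moving $x$ to a fixed point by isometries, we get solutions $u_n$ and radial unit fields $e_n\to e$ on $B_1(x)$ with $X_{u_n}\to e$ in $L^2$ and $du_n(e_n(x))<1$. Case (a) of Lemma \ref{compact} is impossible since $|e|=1$. The fields $X_{u_n}$ are bounded and have the same divergence, so their fluxes across arcs converge to those of $e$. In case (b), $e$ is therefore the inner normal along $\partial A$. Then $X_{u_n}(x)\to e(x)$ and $du_n(e_n(x))\to\infty$, a contradiction.

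If $\mu(\{\xi\})<\eps$, then $\mu_r(I)<\eps$ for some arc $I$ around $\xi$ and all large $r$. Hence $\partial_ru\ge1$ far out in a sector around $\xi$, and $u\to+\infty$ at $\xi$.
\end{proof}

The uniqueness in the next example is analogous to that on Giusti's extremal domains \cite{G2}.

\begin{proposition}
There is a Hadamard surface $M$, with curvature between two negative constants and $h(M)=1$, over which the entire graph with $H=1/2$ exists, is unique up to vertical translation, and is not parabolic.
\end{proposition}

\begin{proof}
Write $c=\cosh r$, $V=\frac45(c-c^{-1/4})$ and $s=V'$. The metric $dr^2+s^2d\vartheta^2$ is smooth, and
\[
s=\tfrac45\sinh r\,\big(1+\tfrac14c^{-5/4}\big),\qquad s''=\tfrac45\sinh r\,\big(1+\tfrac1{64}c^{-5/4}-\tfrac{45}{64}c^{-13/4}\big),
\]
so its curvature $-s''/s$ is pinched. The function $s-V=\frac45\big(c^{-1/4}(1+\frac14\tanh r)-e^{-r}\big)$ is positive for $r>0$ and comparable to $e^{-r/4}$ at infinity. The radial function $u$ with $X_u=(V/s)\partial_r$ is thus an entire solution. Since $s/V\to1$, we have $h(M)=1$. The graph is not parabolic, because $\int^\infty W_u/s\,dr=\int^\infty(s^2-V^2)^{-1/2}dr<\infty$.

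Every entire solution $v$ satisfies $\int_{\partial B_r}(1-\langle X_v,\partial_r\rangle)=2\pi(s-V)$. Therefore
\[
\int_{B_r}\langle X_u-X_v,\nabla\arctan(u-v)\rangle\le\frac\pi2\int_{\partial B_r}|\langle X_u-X_v,\partial_r\rangle|\le2\pi^2(s-V)\longrightarrow0 .
\]
The first integrand is positive wherever $\nabla u\ne\nabla v$, so $u-v$ is constant.
\end{proof}

\begin{proposition}
There is a complete orientable surface $M$ of infinite genus, with $h(M)>0$, over which no entire minimal graph is parabolic.
\end{proposition}

\begin{proof}
Let $G_k$, $k\ge0$, be cubic graphs with $2^{k+2}$ vertices and expansion constants bounded below \cite{HLW}, and let $L$ be a large integer. Form a graph whose $n$-th layer, $n\ge0$, is $G_{\lfloor n/L\rfloor}$, joining the vertices of each layer to those of the previous one by a one-to-one or a two-to-one map. Replace each vertex of degree $j$ by a fixed sphere with $j$ cylindrical boundary components of length $1$, and glue along the edges to obtain $M$. Let $S_n$ be the $n$-th layer of $M$, $M_n=S_0\cup\dots\cup S_n$ and $\Gamma_n=\partial M_n$. Both $|M_n|$ and $|\Gamma_n|$ are comparable to $2^{n/L}$.

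The Poincar\'e and trace inequalities on the pieces and on pairs of adjacent pieces transfer isoperimetric inequalities from the graph to $M$. The graph is spanned by a forest of evenly subdivided binary trees, so $h(M)>0$. Expansion gives a constant $C$, independent of $n$ and $L$, with
\begin{equation}\label{trace}
\int_{\partial S_n}|v-\bar v_n|\le C\int_{S_n}|\nabla v|,
\end{equation}
where $\bar v_n$ is the mean of $v$ on $S_n$. Put $q=C/(C+1)$ and fix $L$ with $2^{1/L}q<1$.

Let $u$ be an entire minimal solution, $v$ its truncation at $\pm T$, and $e_n=\int_{M_n}|\nabla v|$. We have $|\nabla v|\le1+\langle X_u,\nabla v\rangle$, and $X_u$ has zero flux across $\Gamma_n$. Integration by parts and \eqref{trace} give
\[
e_n\le|M_n|+T|\Gamma_n|\qquad\text{and}\qquad e_n\le|M_n|+C(e_{n+1}-e_n).
\]
So $e_n\le|M_n|+qe_{n+1}$, and by iteration $e_n\le\sum_{j\ge0}q^j|M_{n+j}|$ for every $T$. Hence $\int_{M_n}W_u\le C'2^{n/L}$. Since $\mathcal E_u(\varphi)\ge\int|\nabla\varphi|^2/W_u$, \eqref{trace} and the Cauchy--Schwarz inequality yield
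\[
|\bar\varphi_n-\bar\varphi_{n+1}|\le\frac{C}{|\Gamma_n|}\int_{S_n\cup S_{n+1}}|\nabla\varphi|\le C''2^{-n/2L}\mathcal E_u(\varphi)^{1/2}.
\]
Summing over $n$ gives $\capa_u(S_0)>0$.
\end{proof}

\section{Barriers at Infinity}\label{barriers}

In this section $N$ is a complete Riemannian plane of infinite area such that, for some constant $b$,
\begin{equation}\label{iso}
|U|\le b\,(|\partial U|+1)\qquad\text{for all bounded open sets }U\subset N.
\end{equation}
We fix a smooth $1$-form $\alpha$ with $\sup|\alpha|<1$ and put $F=|\cdot|-\alpha$.

\begin{lemma}
$N$ is Gromov hyperbolic, and its ideal boundary $\pinf N$ has more than one point.
\end{lemma}

\begin{proof}
A $t$-detour is a path which avoids the open ball $B_t(p)$ for some point $p$ on a minimizing segment between its endpoints. By a theorem of Bonk \cite{Bo}, a geodesic space is hyperbolic if the infimum of the lengths of $t$-detours, divided by $t$, tends to infinity. A $t$-detour of length $l$ and its segment contain a Jordan curve of length at most $2l$ which meets $B_t(p)$ in exactly a diameter. For $s<t$, the level set $\{\dist(p,\cdot)=s\}$ contains a continuum in the enclosed closed disc joining its two points on that diameter, and this continuum has length at least $2s$. The coarea formula and \eqref{iso} give $t^2\le b(2l+1)$. So $N$ is hyperbolic.

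Suppose $\pinf N$ is a point, and fix $p$ and a large $r$. Minimizing segments between points far enough from $p$ then avoid $B_r(p)$. Triangulating a distant polygon that winds around $p$, we find a geodesic triangle outside $B_r(p)$ that winds around $p$. Being thin, it is a sum of loops of length at most $C$ lying within distance $C$ of it, with $C$ independent of $r$. One of these loops winds around $p$, so $|B_{r-C}(p)|\le b(C+1)$. This contradicts $|N|=\infty$.
\end{proof}

Let $\overline N=N\cup\pinf N$, and let $d_F(x,y)$ be the least $F$-length of a path from $x$ to $y$. A \emph{ray}, an \emph{incoming ray} and a \emph{line} are $F$-minimizing curves of unit $F$-speed defined on $[0,\infty)$, $(-\infty,0]$ and $\R$, respectively. Minimizing curves, for $F$ or for the Riemannian metric, are uniform quasi-geodesics. We use freely the following consequences \cite[Chapter III.H]{BH}.
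\begin{itemize}
\item They have endpoints in $\overline N$, which pass to locally uniform limits. The endpoints of a line are distinct. Tails with the same ideal endpoint are at finite Hausdorff distance.
\item If both endpoints tend to one ideal point, so does the whole curve.
\item (Visibility) Those joining two given disjoint closed subsets of $\overline N$ all meet one compact set.
\end{itemize}

\begin{lemma}\label{circle}
$\pinf N$ is a circle. The two open arcs between the endpoints of a line lie on opposite sides of the line. For each $z\in N$, only countably many ideal points are reached by more than one ray from $z$.
\end{lemma}

\begin{proof}
Let $c$ be a properly embedded copy of $\R$ with ideal endpoints $\xi,\eta$. Any other ideal point lies on one side of $c$, in the sense that all points of $N$ near it do. If $\xi\neq\eta$, each side has such ideal points. Indeed, a closed half-plane has one end, so its set of ideal accumulation points is connected, and this set contains $\xi$ and $\eta$.

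Let $\Theta\subset S^1$ be the closed set of directions of rays from $z$. The endpoint map $e:\Theta\to\pinf N$ is continuous and onto. Two distinct rays meet only at $z$, so they form a curve $c$ as above. If their endpoints differ, each side contains another ray. Hence $e$ extends continuously to $S^1$ by constants on the gaps of $\Theta$.

Suppose the two rays have the same endpoint $\eta$. Join them by geodesic segments of bounded length tending to $\eta$. Passing to subarcs and to a subsequence, these are crosscuts of one and the same side. Every ray in that side meets all the crosscuts, so it ends at $\eta$. Thus the fibres of $e:S^1\to\pinf N$ are points or arcs, and only countably many are arcs. As $e$ is not constant, $\pinf N$ is a circle. The assertion about lines follows from the first paragraph.
\end{proof}

\begin{definition}
A function $\psi$ is \emph{$F$-Lipschitz} if $\psi(y)-\psi(x)\le d_F(x,y)$. An $F$-Lipschitz function $g$ on $N$ is a \emph{lower barrier at} $\eta\in\pinf N$ if from every point it calibrates a ray to $\eta$. An $F$-Lipschitz function $f$ on $N$ is an \emph{upper barrier at} $\xi$ if it calibrates an incoming ray from $\xi$ to every point. An ideal point is \emph{regular} if both kinds of barrier at it are unique up to constants. Barriers at regular points are called regular.
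\end{definition}

Changing the sign of $\alpha$ and of all functions interchanges the two kinds of barrier. Barriers that are bounded at one point subconverge, together with their base points, to a barrier. For a ray $\sigma$ and a constant $c$, the Busemann function
\begin{equation}\label{buse}
g(x)=c+\lim_{t\to\infty}\big(t-d_F(x,\sigma(t))\big)
\end{equation}
is a lower barrier with $g(\sigma(t))=c+t$. An $F$-Lipschitz function which is $\ge g$ on $\sigma$ is $\ge g$ on $N$. Symmetrically, incoming rays give upper barriers.

The next lemma is a variant of a result of Schr\"oder \cite{S} on universal covers of closed surfaces.

\begin{lemma}\label{regular}
Regular points are dense in $\pinf N$.
\end{lemma}

\begin{proof}
The set of pairs $(z,\eta)$ joined by two distinct rays is $\sigma$-compact. By Lemma \ref{circle} and Fubini's theorem, for almost every $\eta$ in the circle there is only one ray to $\eta$ from almost every $z$. Let $v$ be its initial vector. If a lower barrier $g$ at $\eta$ is differentiable at $z$, then $dg_z\le F$ with equality at $v$, and this determines $dg_z$. So $g$ is unique up to a constant. The same applies to upper barriers.
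\end{proof}

\begin{lemma}\label{gap}
Given disjoint closed sets $I,I'\subset\pinf N$, there is a compact set $K$ such that $\inf_N(f-g)=\min_K(f-g)$ for every upper barrier $f$ at $\xi\in I$ and lower barrier $g$ at $\eta\in I'$. The minimum is attained along a line from $\xi$ to $\eta$ calibrated by $f$ and $g$. If instead $\xi=\eta$, then $\inf_N(f-g)=-\infty$.
\end{lemma}

\begin{proof}
Let $K$ be given by visibility for disjoint closed neighbourhoods of $I$ and $I'$. For $x\in N$, take $p$ far out on the incoming ray to $x$ calibrated by $f$, and $q$ far out on the ray from $x$ calibrated by $g$. A minimizing curve from $p$ to $q$ contains a point $z\in K$, and
\[
f(x)-g(x)=f(p)+d_F(p,x)+d_F(x,q)-g(q)\ge f(p)+d_F(p,z)+d_F(z,q)-g(q)\ge f(z)-g(z).
\]
Moving away from $x$ along either ray does not increase $f-g$. If $x$ is a minimum point, both rays are therefore calibrated by both functions, and they form a line. If $\xi=\eta$, the two rays are at finite Hausdorff distance, while $f\to-\infty$ on one and $g\to+\infty$ on the other.
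\end{proof}

\begin{lemma}\label{separate}
Let $g_1,\dots,g_k$ be regular lower barriers and let $g$ be a lower barrier which exceeds $\max g_j$ somewhere. There is a regular upper barrier $f$, as large as we please on a given compact set, such that $\inf(f-g_j)>0$ for all $j$ and $f<g$ somewhere.
\end{lemma}

\begin{proof}
Let $g$ be based at $\eta$. Take regular points $\xi_n\to\eta$, $\xi_n\ne\eta$, and upper barriers $f_n$ at $\xi_n$ converging to an upper barrier at $\eta$. By Lemma \ref{gap}, $s_n=\inf(f_n-g)$ is finite and tends to $-\infty$, while $\inf(f_n-g_j)$ stays bounded if $g_j$ is not based at $\eta$. If $g_j$ is based at $\eta$, regularity gives $g=g_j+c_j$ with $c_j>0$. Take $f=f_n-s_n-\eps$, with $n$ large and $\eps>0$ smaller than all these $c_j$.
\end{proof}

\section{Extension of a System of Barriers}\label{extension}

Let $M$ have finite topology. Write it as the union of a compact connected core $Q$ and finitely many disjoint closed annular ends, and fix $o$ in the interior of $Q$. Let $\Omega_n\supset Q$ be an exhaustion by smooth domains whose complements consist of one annulus in each end.

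An end is \emph{wide} if it has infinite area, and \emph{narrow} otherwise. A narrow end contains essential loops of length at most $1$ arbitrarily far out, by the coarea formula applied to a smooth proper Lipschitz function. Since $h(M)>0$, at least one end is wide.

We complete each wide end $E$ to a plane $N=E\cup\Delta$, where $\Delta$ is a closed disc, as follows. Take a collar $C\subset Q$ of $\partial E$, glue a disc to $E\cup C$, and extend the metric and $\alpha$ smoothly. Then multiply the metric by a function $\ge1$, equal to $1$ on $E$, so large that $|\alpha|\le\theta$ on $N$ and every path crossing $C$ has greater $F$-length than the loop $\partial E$. Minimizing curves between points of $E$ then stay in $E\cup C$, where conjugate functions still satisfy $d\psi\le F$. In particular, limits of conjugate functions are $F$-Lipschitz on $E$. If $M$ is itself a plane, conjugate functions are globally defined, and we may simply take $N=M$, with $\Delta=Q$ any closed disc around $o$.

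Since $|U|\le(|\partial U|+|\partial E|)/h(M)+|\Delta|$, the plane $N$ satisfies \eqref{iso}. Different choices give quasi-isometric planes, and we call $\pinf E=\pinf N$ the ideal boundary of $E$. For a Hadamard surface it is the usual ideal boundary. Let $\ell$ be the maximum of $d_F$ on $\partial E\times\partial E$. We suppress the dependence on $E$ in the notation.

\begin{definition}
A \emph{system} $\B$ assigns to each wide end a finite non-empty set of regular upper barriers and one of regular lower barriers. Their minimum $\beta^+$ and maximum $\beta^-$, respectively, must satisfy
\[
\inf_N(\beta^+-\beta^-)>0,\qquad\text{and}\qquad\beta^-<-\ell,\quad \beta^+>\ell\quad\text{on }\Delta .
\]
An \emph{extension} of $\B$ is a system containing it. A solution $u$ on $\Omega_n$ or on $M$ \emph{obeys} $\B$ if $\omega_u$ has zero period around every end, and in each wide end $u$ has a conjugate function with $\beta^-\le\psi\le\beta^+$.
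\end{definition}

Systems exist, by Lemmas \ref{regular} and \ref{gap}: take $f+c$ and $g-c$ at distinct regular points, with $c$ large.

\begin{lemma}\label{exist}
For every system $\B$ and every $n$, some solution on $\Omega_n$ obeys $\B$.
\end{lemma}

\begin{proof}
For small $\eps>0$, the function $\max\{\beta^-+\eps,\min\{0,\beta^+-\eps\}\}$ is $F$-Lipschitz, lies between $\beta^-+\eps$ and $\beta^+-\eps$, and vanishes on $\Delta$. Use it on each wide end and extend by zero to $M$. Approximate the result within $\eps$ by a function $\phi$ as in Lemma \ref{neumann}, and let $u$ be the solution on $\Omega_n$ given there. Then $\omega_u$ has zero period around each end, and in each end it has a primitive $\psi$ extending continuously by $\phi$ to $\partial\Omega_n$.

Let $f$ be an upper barrier of $\B$ and $x\in E\cap\Omega_n$. Follow backwards the incoming ray to $x$ calibrated by $f$, until it first meets $\partial\Omega_n$, at $y$. Then $\psi(x)\le\psi(y)+d_F(y,x)\le f(y)+d_F(y,x)=f(x)$. Lower barriers are treated symmetrically.
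\end{proof}

\begin{definition}
Let a compact set $K$, with $\Delta\subset K\subset N$, be given for each wide end. A system is \emph{tight on} $K$ if all lower barriers $g\le\beta^+$ and all upper barriers $f\ge\beta^-$, regular or not, satisfy
\[
g<f\quad\text{on }K,\qquad\text{and}\qquad g<-\ell,\quad f>\ell\quad\text{on }\Delta .
\]
\end{definition}

Every extension of a tight system is tight.

\begin{lemma}\label{tight}
Every system has an extension which is tight on $K$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\beta^+-\beta^->2\eps$ on $N$, and $\beta^-+\eps<-\ell$, $\beta^+-\eps>\ell$ on $\Delta$. The lower barriers $g\le\beta^+$ with $\max_K(g-\beta^-)\ge\eps$ form a compact set. For each of them, Lemma \ref{separate} gives a regular upper barrier $f$ with $\inf(f-\beta^-)>0$, $f>\beta^+$ on $K$, and $f<g$ somewhere. The last condition is open in $g$, so finitely many $f$ suffice. Add them to the system. The new minimum $\beta_1^+$ equals $\beta^+$ on $K$, and every lower barrier $g\le\beta_1^+$ satisfies $g<\beta^-+\eps$ on $K$.

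Apply the symmetric argument to the new system. It adds lower barriers without changing $\beta^-$ on $K$, and afterwards every upper barrier above the new maximum satisfies $f>\beta^+-\eps$ on $K$. By the choice of $\eps$, the result is tight.
\end{proof}

\begin{lemma}\label{gradient}
Let $\B$ be tight on $K$. Let $u_n$ be solutions on $\Omega_n$ obeying $\B$, whose conjugate functions converge to $\psi$ on each wide end. Let $\Lambda$ be the union of the lines that lie in wide ends and are calibrated by $\psi$. Then $\Lambda$ misses $K$, and the gradients of $u_n$ are locally bounded on $M\setminus\Lambda$.
\end{lemma}

\begin{proof}
If $\psi$ calibrates a ray in $E$, then \eqref{buse} gives a lower barrier $g$ equal to $\psi$ on the ray, and $g\le\beta^+$ on $N$ because $\psi\le\beta^+$. Likewise a calibrated incoming ray gives an upper barrier $f\ge\beta^-$. On a calibrated line $f=g$, so $\Lambda$ misses $K$.

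Suppose the gradients are unbounded in every neighbourhood of $x$. By Lemma \ref{compact}, a subsequence has a divergence set $A$ with $x\in\partial A$. For this proof we shorten the narrow ends, enlarging $Q$, so that $x$ lies in none of them. We may assume that normalized conjugate functions converge to $\psi$ in the narrow ends too. By \eqref{flux}, $\psi$ calibrates the part of $\partial A$ in each end. Let $\gamma$ be the union of the finitely many components of $\partial A$ that meet $Q$. Every closed curve in $Q$ has intersection number zero with $\partial A$, hence with $\gamma$. We claim that $\gamma$ is empty.

First suppose that $\gamma$ has a tail in an end $E$. Since $\gamma\cdot\partial E=0$, it has both an outgoing and an incoming tail in $E$, with endpoints $y$ and $y'$ on $\partial E$. If $E$ is wide, the first paragraph and tightness give $\psi(y)<-\ell$ and $\psi(y')>\ell$, contradicting $\psi(y')-\psi(y)\le\ell$. If $E$ is narrow, $\psi\to+\infty$ on one tail and $\psi\to-\infty$ on the other. This is impossible, since both tails cross the distant essential loops of length at most $1$.

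So $\gamma$ is compact. Its class lies in the kernel of the intersection form, so it is homologous to a combination of the loops $\partial E$. Hence $\int_\gamma\omega_{u_n}=0$ for large $n$, and \eqref{flux} gives $L_F(\gamma)=0$. This proves the claim.

The component of $\partial A$ through $x$ thus lies in a wide end. It is not closed, since $\psi$ increases along it. Being properly embedded and calibrated, it is a line, and $x\in\Lambda$.
\end{proof}

\section{Conformal type}\label{conformal}

We now add lower barriers which almost touch $\beta^+$. In the limit they produce a Scherk graph over an ideal polygon. Its area grows quadratically, as Manzano and Nelli showed in the homogeneous case \cite{MN}.

\begin{proposition}\label{capacity}
Let $\B$ be a system and $\eps>0$. Let $V\subset\overline N$ be a neighbourhood of an ideal point of a wide end $E$. Then $\B$ has an extension such that every entire solution $u$ obeying it, with $u(o)=0$, satisfies
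\begin{equation}\label{goal}
\capa_u(Q)<\eps,\qquad\sup_{V\cap E}u>1/\eps,\qquad\inf_{V\cap E}u<-1/\eps .
\end{equation}
\end{proposition}

\begin{proof}
Fix an open ideal arc $I_0$ in the interior of $V$, and two rays from a point of $\Delta$ to distinct points of $I_0$. By visibility, some compact set $K\supset\Delta$ meets every line that meets both rays. In the other wide ends take $K=\Delta$. By Lemma \ref{tight} we may assume that $\B$ is tight on $K$.

In each wide end, let $\Xi$ be the finite set of base points of the upper barriers of $\B$. Let $\eta_1,\eta_2,\dots$ be a dense sequence of regular points outside $\Xi$. By Lemma \ref{gap} there is a lower barrier $g_i$ at $\eta_i$ with $\min(\beta^+-g_i)=0$, and $g_i$ agrees with an upper barrier of $\B$ along a calibrated line $\lambda_i$ from $\Xi$ to $\eta_i$. By tightness, $\lambda_i$ misses $K$ and $g_i<-\ell$ on $\Delta$. So adding $g_1-\frac1n,\dots,g_n-\frac1n$ in each wide end gives an extension $\B_n$.

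Suppose that for every $n$ some entire solution $u_n$, with $u_n(o)=0$, obeys $\B_n$ and violates \eqref{goal}. For a subsequence, the conjugate functions converge to $\psi$ with $g_i\le\psi\le\beta^+$, so $\psi$ calibrates every $\lambda_i$. By Lemmas \ref{gradient} and \ref{compact}, we may assume that $u_n\to u$ smoothly on the component $D\supset Q$ of $M\setminus\Lambda$, and $|u|\to\infty$ at $\partial D$. The conditions \eqref{goal} are open under smooth convergence on compact sets. To reach a contradiction, it suffices to verify them for $u$ on $D$.

\begin{claim}\label{polygon}
In each wide end, $\partial D$ consists of finitely many lines forming an ideal polygon around $\Delta$. In $E$, one of its vertices lies in $I_0$.
\end{claim}

The lines of $\Lambda$ are disjoint and form a closed family. For such a line $\sigma$, let $O(\sigma)$ be the open side not containing $\Delta$, and $I(\sigma)$ its open ideal arc. These half-planes are nested or disjoint. The lines whose half-planes contain a given $O(\sigma)$ all cross a fixed path from $\Delta$ to $O(\sigma)$, so they form a compact family, and the first one met has a maximal half-plane.

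The arcs of the maximal half-planes are disjoint. Each contains some $\eta_i$. Then $\lambda_i\subset O(\sigma)$, so $\overline{I(\sigma)}$ meets $\Xi$. Hence there are at most $2\,\#\Xi$ maximal half-planes. Their closed arcs contain all the $\eta_i$, so they cover $\pinf N$. Their boundary lines thus form an ideal polygon, which bounds the component of $N\setminus\Lambda$ containing $\Delta$. If no vertex were in $I_0$, one side would meet both fixed rays, and hence $K$. This proves the claim.

\smallskip
Consider the two sides at a vertex. Their tails are at finite Hausdorff distance and $\psi$ is Lipschitz, so both are oriented towards the vertex or both away from it. Thus $D$ is on the left of one and on the right of the other. The boundary of a divergence set through a point of a side agrees with that side, and the set lies on its right. By Lemma \ref{compact}(a), $u\to+\infty$ on the first side and $u\to-\infty$ on the second. At the vertex in $I_0$ this gives the last two conditions in \eqref{goal}.

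For large $R$, cut off each vertex by a crosscut of bounded length outside $B_R(o)$, at distance $O(R)$ along the sides. Cut off each narrow end by a loop of length at most $1$ outside $B_R(o)$. We obtain a bounded domain $U_R\subset D$ with $|\partial U_R|\le CR$, and hence $|U_R|\le CR/h(M)$. The intrinsic ball of radius $R$ about $(o,0)$ in the graph of $u$ lies over $U_R\cap\{|u|\le T\}$, where $T=(1+\sup|Z|)R$. We have $W_u\le\langle X_u,\nabla u\rangle+1+|Z|$. Integrating by parts against the truncation of $u$ at $\pm T$, we bound the area of the ball by
\[
T\big(|\partial U_R|+2\sup|H|\,|U_R|\big)+(1+\sup|Z|)\,|U_R|\le C'R^2 .
\]
The graph of $u$ is closed in $M\times\R$, hence complete. A complete surface of quadratic area growth is parabolic \cite{CY}, so $\capa_u(Q)=0$.
\end{proof}

\section{Main Theorems}\label{main}

We say that an entire graph is \emph{dense at infinity} if it accumulates at every point of $\pinf E\times\R$, for every wide end $E$.

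\begin{theorem}\label{main1}
Let $M$ be a complete, orientable, non-compact surface of finite topology. Let $Z$ be a smooth bounded vector field and $H$ a smooth function with $2\sup|H|<h(M)$. Then \eqref{eq} has an entire solution whose graph is parabolic and dense at infinity. The solution can be chosen to obey any given system.
\end{theorem}

\begin{proof}
Let $V_n$ run through a countable basis of neighbourhoods of the ideal points of the wide ends, taking each one infinitely often. Let $K_n$ exhaust each plane $N$. Starting from the given system, Lemma \ref{tight} and Proposition \ref{capacity} provide successive extensions $\B_n$ such that $\B_n$ is tight on $K_n$ and enforces \eqref{goal} for $V_n$ and $\eps=1/n$.

By Lemma \ref{exist} there are solutions $u_n$ on $\Omega_n$ obeying $\B_n$, with $u_n(o)=0$. Pass to a subsequence whose conjugate functions converge. In Lemma \ref{gradient}, $\Lambda$ misses every $K_j$, so it is empty. Hence $u_n$ subconverges to an entire solution $u$, and $u$ obeys every $\B_j$.

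Thus $\capa_u(Q)=0$, and $u$ is unbounded above and below near each ideal point $\xi$. Points near $\xi$ are joined by segments near $\xi$, so $u$ takes every real value in every neighbourhood of $\xi$.
\end{proof}

\begin{remark}
The disc model of the homogeneous space $\mathbb E(\kappa,\tau)$, $\kappa<0$, has $|Z|\le2|\tau|/\sqrt{-\kappa}$, and its base has Cheeger constant $\sqrt{-\kappa}$. So both theorems of this section apply there whenever $4H^2+\kappa<0$. For $H=0$ and $Z=0$, the vertical projection in Theorem \ref{main1} is a harmonic diffeomorphism from a finitely punctured compact Riemann surface onto $M$.
\end{remark}

\begin{theorem}\label{main2}
Let $M$ be a Hadamard surface of curvature at most $-a^2$, let $Z$ be smooth and bounded, and let $H$ be a constant with $2|H|<a$. Give the space of entire solutions of \eqref{eq} the topology of smooth convergence on compact sets. Then the solutions whose graphs are parabolic and dense at infinity form a dense $G_\delta$.
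\end{theorem}

We keep these hypotheses until the end, and take $N=M$. Geodesic circles have curvature at least $a$. So $h(M)\ge a$, and the distance from a point has no interior local maximum along a geodesic of $F$. In particular, a minimizing curve between two points of a closed geodesic disc has its interior in the open disc.

Let $T$ be a Jordan domain with $p$ corners, bounded by $F$-geodesics $c_i$ and possibly one Riemannian geodesic $\gamma$. Put $\epsilon_i=1$ if $T$ is on the left of $c_i$, and $\epsilon_i=-1$ otherwise. The Gauss--Bonnet formula gives $a^2|T|\le p\pi+2H\sum\epsilon_i|c_i|$. Since $\int_{\partial T}\alpha=2H|T|$, we get
\begin{equation}\label{GB}
(a^2-4H^2)\,|T|\le p\pi+2|H|\Big(\Big|\sum\epsilon_iL_F(c_i)\Big|+|\gamma|\Big).
\end{equation}

\begin{lemma}\label{allregular}
Every ideal point of $M$ is regular.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be distinct rays from $z$ to $\eta$. As in the proof of Lemma \ref{circle}, one side of $\sigma\cup\sigma'$ is exhausted by triangles cut off by crosscuts of bounded length. The other two edges of such a triangle are minimizing, so their $F$-lengths differ by a bounded amount. By \eqref{GB} this side has finite area. Each circle about $z$ contains an arc joining the rays in this side, so the coarea formula gives $t_n,t_n'\to\infty$ with $\dist(\sigma(t_n),\sigma'(t_n'))\to0$. Then $t_n-t_n'\to0$, and every $F$-Lipschitz function that calibrates $\sigma$ also calibrates $\sigma'$. So any two lower barriers at $\eta$ calibrate a common ray from each point, and we conclude as in Lemma \ref{regular}.
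\end{proof}

Because $\Div J\nabla u=0$, a conjugate function satisfies
\[
\Div\frac{\nabla\psi+JY}{\sqrt{1-|\nabla\psi+JY|^2}}=\Div JZ .
\]
So the difference $w$ of two conjugate functions solves a linear elliptic equation with smooth coefficients and no term of order zero. It obeys the maximum principle. By \cite{HW}, either $w\equiv0$ on its connected domain, or at each point its first non-zero Taylor term is a harmonic polynomial in suitable linear coordinates.

Fix coordinates $(x,y)$ at $o$. For $k\ge1$, let $j_k\psi\in\R^{2k+1}$ consist of the numbers $\partial_x^i\psi(o)$, $0\le i\le k$, and $\partial_x^i\partial_y\psi(o)$, $0\le i<k$. If $j_kw=0$ and $w\not\equiv0$, the first Taylor term has degree greater than $k$, since it is determined by its Cauchy data on $y=0$. Then $w$ has at least $2k+2$ sectors of alternating signs at $o$.

\begin{lemma}\label{scherk}
Let $\psi_0$ be conjugate to an entire solution and let $k\ge1$. There are an $F$-Lipschitz function $\psi$ on $M$ and a domain $D\ni o$ of finite area such that $\psi|_D$ is a conjugate function, $j_k\psi=j_k\psi_0$, and each point of $\partial D$ lies on a line calibrated by $\psi$.
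\end{lemma}

\begin{proof}
Let $B$ be an open geodesic disc centred at $o$.

\emph{Step 1. The Dirichlet problem for conjugate functions.} Given an $F$-Lipschitz function $\phi$, approximate it uniformly and apply Lemma \ref{neumann} on $B$. By the maximum principle, the conjugate functions converge uniformly on $\overline B$ to an $F$-Lipschitz function $P\phi$, which equals $\phi$ on $\partial B$ and depends only on these values. Differences $P\phi-P\phi'$ satisfy the weak maximum principle on every open subset of $B$, and $P\psi_0=\psi_0$.

A \emph{chord} of $\phi$ is a minimizing curve between two points of $\partial B$ which is calibrated by $P\phi$. Call $\phi$ \emph{good} if no chord passes through $o$, and in that case let $D_\phi\ni o$ be the component of the complement of the chords in $B$. Divergence sets in $B$ are bounded by chords. So, by Lemma \ref{compact}, $P\phi$ is conjugate on $D_\phi$ to a solution $u$, with $|u|\to\infty$ at $B\cap\partial D_\phi$.

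Suppose $\phi_n\to\phi$ uniformly on $\partial B$. Since limits of chords are chords, Lemma \ref{compact}, applied to a diagonal sequence of solutions, gives two facts. If $\phi$ is good, then $\phi_n$ is eventually good and $j_kP\phi_n\to j_kP\phi$. If all $\phi_n$ are good and $j_kP\phi_n$ is constant, then the gradients at $o$ are bounded, so $\phi$ is good.

\emph{Step 2. Minima of cones.} For distinct $q_1,\dots,q_m\in\partial B$ and $c\in\R^m$, put
\[
\phi_c=\min_i\big(c_i+d_F(q_i,\cdot)\big).
\]
If the minimum at $z\in\partial B$ is attained by the index $i$ and $z\ne q_i$, then there is a chord from $q_i$ to $z$. Two chords cannot be concatenated, since the result would be a minimizing curve touching $\partial B$ at an interior point. So every chord starts at some $q_i$ with $\phi_c(q_i)=c_i$. If $\phi_c$ is good, the proof of Claim \ref{polygon}, with $\Xi=\{q_i\}$, shows that $D_{\phi_c}$ is an inscribed polygon bounded by at most $2m$ chords. These are all calibrated by one function, so $\sum\epsilon_iL_F(c_i)=0$ in \eqref{GB}, and
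\begin{equation}\label{area}
|D_{\phi_c}|\le\frac{2m\pi}{a^2-4H^2}.
\end{equation}

Let $O$ be an open neighbourhood of $j_k\psi_0$. If the $q_i$ are dense enough and $c_i=\psi_0(q_i)$, then $\phi_c$ is close to $\psi_0$ on $\partial B$, so it is good and $j_kP\phi_c\in O$. Let $m$ be the least number of points for which some $\phi_c$ has these two properties. Fix such points, and let $\mathcal O\subset\R^m$ be the non-empty open set of the corresponding $c$.

For $c\in\mathcal O$, every $q_i$ is the initial point of a side of $D_{\phi_c}$. Indeed, otherwise deleting the $i$-th cone would not change $\phi_c$ at the endpoints of the sides. It would then not change $P\phi_c$ on the sides, nor on $D_{\phi_c}$ by the maximum principle, and this contradicts the minimality of $m$. In particular $P\phi_c(q_i)=c_i$.

\emph{Step 3. We have $m\le2k+1$.} Suppose not. We claim that the continuous map
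\[
\Phi:\mathcal O\to\R^m,\qquad\Phi(c)=(j_kP\phi_c,\,c_{2k+2},\dots,c_m),
\]
is injective. Let $\Phi(c)=\Phi(c')$ and $w=P\phi_c-P\phi_{c'}$. If $w=0$ near $o$, the two solutions differ by a constant on the component of $D_{\phi_c}\cap D_{\phi_{c'}}$ containing $o$. Each blows up at the boundary of its own domain, so the domains coincide. Then $w(q_i)=0$ for all $i$, and $c=c'$.

Otherwise $w$ has at least $2k+2$ alternating sectors at $o$. They lie in distinct components of $\{w\neq0\}\subset\overline B$, because a Jordan curve through two sectors of one component would enclose a sector of the opposite sign, against the maximum principle. Each component contains a point $z\in\partial B$, again by the maximum principle. Say $w(z)>0$. Either $z$ is one of the $q_i$, or a chord of $\phi_{c'}$ runs from some $q_i$ to $z$. Along this chord $w$ is non-increasing, so $q_i$ lies in the same component. If $w(z)<0$, use a chord of $\phi_c$. Hence $w(q_i)=c_i-c_i'$ is non-zero for at least $2k+2$ indices, which is absurd. This proves the claim.

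By invariance of domain, $\Phi$ is open. So $c_m$ attains no maximum on a non-empty level set of $c\mapsto j_kP\phi_c$ in $\mathcal O$. But such a level set is closed in $\R^m$ by Step 1, and bounded because $c_i=P\phi_c(q_i)$ and $P\phi_c(o)$ is fixed. This is a contradiction.

\emph{Step 4. The limit.} Let the discs $B_n$ exhaust $M$ and let $O$ shrink to $j_k\psi_0$. We get good functions $\phi_n$ with $j_kP\phi_n\to j_k\psi_0$, and $|D_{\phi_n}|$ is bounded by \eqref{area} and Step 3. Choose solutions on $B_n$ whose conjugate functions are within $1/n$ of $P\phi_n$, both uniformly and in $j_k$. For a subsequence, these converge to an $F$-Lipschitz function $\psi$. The gradients at $o$ are bounded, so Lemma \ref{compact}(a) provides $D$, and \eqref{flux} provides the calibrated lines through $\partial D$. The chords of $\phi_n$ cannot accumulate in $D$, where $\psi$ calibrates no curve. So each compact connected subset of $D$ containing $o$ eventually lies in $D_{\phi_n}$, and $|D|<\infty$.
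\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal G$ be the set in question. It is a $G_\delta$, since it is defined by countably many of the open conditions \eqref{goal}. Let $u_0$ be an entire solution, with conjugate function $\psi_0$. We may assume $u_0(o)=\psi_0(o)=0$.

Fix $k$, and take $\psi$ and $D$ from Lemma \ref{scherk}. Choose a sequence of lines calibrated by $\psi$ whose union contains a dense subset of $\partial D$. Their Busemann functions are barriers $g_i\le\psi\le f_i$, with equality on the $i$-th line, and they are regular by Lemma \ref{allregular}. An upper barrier $f\ge\psi$ with $f(o)=0$ would force $\psi$ to calibrate an incoming ray to $o$, which is impossible. By compactness, $\inf f_i(o)>0$, and likewise $\sup g_i(o)<0$. So, for a small enough disc $\Delta\subset D$ around $o$, the barriers $f_i+\frac1n$ and $g_i-\frac1n$, $i\le n$, form a system for every $n$.

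By Theorem \ref{main1}, some element of $\mathcal G$ obeys this system. As $n\to\infty$, the conjugate functions $\psi_n$ of these elements subconverge to an $F$-Lipschitz function $\psi'$ equal to $\psi$ on $\partial D$. Thus $|\psi'-\psi|\le4\dist(\cdot,\partial D)$ on $D$. This distance tends to zero at infinity, because $|D|<\infty$ and discs of radius $r$ have area at least $\pi r^2$. The weak maximum principle for $\psi_n-\psi$ passes to the limit and gives $\psi'=\psi$ on $D$. In particular $\psi'$ calibrates no curve through $o$, so Lemma \ref{compact} and \eqref{flux} give $j_k\psi_n\to j_k\psi=j_k\psi_0$ along the subsequence.

Hence for each $k$ there is $v_k\in\mathcal G$, with $v_k(o)=0$, having a conjugate function whose $j_k$ is within $1/k$ of $j_k\psi_0$. By Lemma \ref{compact}(a), $v_k$ subconverges on a domain $D'\ni o$ to a solution $v$ with $|v|\to\infty$ at $\partial D'$. The limit conjugate function has the same $j_k$ as $\psi_0$ for every $k$, so it equals $\psi_0$. Therefore $v=u_0$ on $D'$. Since $u_0$ is entire, $D'=M$, and $u_0$ is a limit of elements of $\mathcal G$.
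\end{proof}

\end{document}
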